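\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{example}{\refstepcounter{thm}\par\medskip\noindent{\bf Example \thethm:}\ }{\hrulefill\par\medskip}
\newenvironment{prf}{\par\noindent{\bf Proof:}\ }{\hrulefill$\Box$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
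\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Two-Dimensional Quantum Cellular Automata\\ with Continuous Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a compact Lie group $G$ act site by site on a lattice of finite-dimensional quantum spins. A symmetric quantum cellular automaton (QCA) is a bounded-range automorphism of the local observables which commutes with this action. For $G=U(1)$, it is an automaton that conserves a charge.

We classify symmetric QCA on $\Z^2$, modulo symmetric circuits and ancillas, for every $G$. The classes form the image of $H^3(\pi_0G,U(1))$ in $H^3(G,U(1))$. In particular, when $G$ is connected, every symmetric QCA is, after adding ancillas, a composition of four symmetric block maps.
\end{abstract}

Let $G$ be a compact Lie group, with identity component $K$ and component group $\Gamma=G/K$. A {\bf $G$-cell} is a full matrix algebra with a continuous action of $G$ by $*$-automorphisms. A {\bf $G$-system} on $\Z^d$ is a tensor product $\cA=\bigotimes_{x\in\Z^d}\cA_x$ of $G$-cells. It is {\bf bounded} if the cells have bounded dimension. We write $\cA_X$ for the elements supported in $X\subset\Z^d$, and $\tau$ for the normalized trace. Algebras are unital $*$-algebras, and tensor products are algebraic, so every element of $\cA$ has finite support.

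A {\bf local isomorphism} is a $G$-equivariant $*$-isomorphism $\alpha:\cA\to\cA'$ such that $\alpha$ and $\alpha^{-1}$ enlarge supports by at most some distance $r$, the {\bf range}. If $\cA'=\cA$, then $\alpha$ is a {\bf symmetric quantum cellular automaton} (QCA). A local isomorphism is a {\bf block map} if the lattice can be partitioned into sets $X$ of bounded diameter with $\alpha(\cA_X)=\cA'_X$. A {\bf circuit} is a finite composition of block maps from one system to itself. We say $\alpha$ has a property {\bf stably} if $\alpha\otimes\id$ has it on $\cA\otimes\cT$, for some $G$-system $\cT$ of {\bf ancillas}. Two symmetric QCA $\alpha,\alpha'$ are {\bf equivalent} if $\alpha\otimes\alpha'^{-1}$ is stably a circuit.

\begin{example}
Let $G=U(1)$ act on each cell by $\Ad e^{i\theta n_x}$, where $n_x$ is a particle number operator. A QCA is then symmetric when it conserves the total charge $\sum_x n_x$. This is a condition on the whole map. In a circuit, each individual gate must conserve the charge, so one can say where and when charge is moved.
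\end{example}

Without symmetry, one-dimensional QCA are classified by an index \cite{GNVW}, and Freedman and Hastings \cite{FH} showed that two-dimensional QCA are built from circuits and shifts. The classical analogue is due to Kari \cite{Kari}, and the fermionic one is in \cite{KLH}. One-dimensional QCA with finite symmetry are classified in \cite{GSSC}. Those with $U(1)$ symmetry were classified by Zhang and Levin \cite{ZL}, whose invariant is a rational function measuring the flow of charge.

In two dimensions, symmetric QCA arise as entanglers of symmetry-protected states \cite{CGLW,Zhang} and as surface dynamics of driven three-dimensional systems. They have an invariant in $H^3(G,U(1))$, the boundary anomaly of Else and Nayak \cite{EN}. For {\em finite} $G$, the anomaly is the only obstruction to making a symmetry of a spin chain on-site \cite{BDDC1,SS}, and Bols, De Roeck, De Wilde and Carvalho \cite{BDDC2} proved that it completely classifies the states prepared by two-dimensional symmetric entanglers. For connected $G$ the anomaly is known to vanish \cite{KS,Liu}, but this does not show that the automaton is trivial. The finite-group arguments use the regular representation as an ancilla, and for continuous $G$ that is infinite-dimensional. To our knowledge, the two-dimensional classification was not known for any $G$ of positive dimension, including $U(1)$.

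In \S\ref{S:cuts} and \S\ref{S:anomaly}, we set up the known theory of boundary algebras and their anomaly in the form we need. In \S\ref{S:invariant}, we show that a boundary algebra with trivial anomaly can be cut into two invariant halves, using finite-dimensional ancillas. In \S\ref{S:flux}, we use a flux between cuts to show that the anomaly always comes from $\Gamma$. In \S\ref{S:class}, we deduce the classification (Theorem \ref{main}).

Group cohomology is defined with Borel cochains. For $n\geq1$ we have $H^n(G,U(1))\cong H^{n+1}(BG;\Z)$ \cite{Wigner}; in particular, $H^2(G,U(1))$ is finite.

\section{Cuts\label{S:cuts}}

We will use two facts about tensor products repeatedly.

\begin{prop}\label{tensor}\
\begin{enumerate}
\item If commuting subalgebras $\cX,\cY$ generate a system $\cA$, then multiplication is an isomorphism $\cX\otimes\cY\to\cA$, and each is the commutant of the other.
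\item If $\cD$ is an increasing union of full matrix algebras, and $\cD\subset\cX\subset\cE\otimes\cD$ are algebras, then $\cX=(\cX\cap\cE)\otimes\cD$.
\end{enumerate}
\end{prop}
\begin{prf}
{\bf Part 1}: Let $x\in\cX$ and $y\in\cY\cap\cA_I$, with $I$ finite. Choose a finite-dimensional subalgebra $\cX_0\subset\cX$ containing $x$, such that $\cA_I$ lies in the algebra generated by $\cX_0$ and $\cY$. Let $\bar x$ be the average of $x$ under conjugation by the unitaries of $\cX_0$. It commutes with $\cX_0$ and $\cY$, so it is supported outside $I$. Thus $\tau(xy)=\tau(\bar xy)=\tau(x)\tau(y)$. Multiplication therefore preserves the faithful trace $\tau\otimes\tau$, and is injective. The centres of $\cX$ and $\cY$ are central in $\cA$, hence trivial, which gives the statement about commutants.

{\bf Part 2}: Any $x\in\cX$ lies in $\cE\otimes M_n$ for some $M_n\subset\cD$ with matrix units $e_{ij}$. Its entries $\sum_k e_{ki}xe_{jk}$ lie in $\cX\cap\cE$.
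\end{prf}

A {\bf chain} is a $G$-system on $\Z$. If $\cB$ is a subalgebra of a chain $\cA$, let $\cB_I=\cB\cap\cA_I$. Given $\ell\geq1$, let $\cB(i)=\cB_{[i-\ell,i+\ell]}$. Following Haah \cite{Haah}, we call $\cB$ {\bf invertible}, with {\bf spread} $\ell$, if it commutes with a subalgebra $\cC$ such that each $\cA_i$ lies in the algebra generated by $\cB(i)$ and $\cC(i)$. Then $\cA=\cB\otimes\cC$, and $\cC$ is the commutant of $\cB$. Moreover,
\begin{equation}\label{support}
\mbox{if $x\in\cB$ commutes with $\cB(i)$, then $i$ is not in the support of $x$.}
\end{equation}
To {\bf add an ancilla} $\cT$ at $i$ is to replace $\cA_i$ by $\cA_i\otimes\cT$ and $\cB$ by $\cB\otimes\cT$. This does not change the spread. The ancilla is {\bf neutral} if $G$ acts trivially on it.

A {\bf cut} of $\cB$ {\bf in $[p,q]$} is a pair $c=(c^-,c^+)$ of commuting subalgebras $c^-\subset\cA_{\leq q}$ and $c^+\subset\cA_{\geq p}$ which generate $\cB$. By Proposition \ref{tensor}, $\cB=c^-\otimes c^+$, and each half is the commutant of the other in $\cB$. Hence $\cB_{<p}\subset c^-$ and $\cB_{>q}\subset c^+$. A cut survives the addition of ancillas: put those to the left of $p$ in $c^-$, those to the right of $q$ in $c^+$, and the rest in either half.

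If the interval of $c_0$ lies to the left of that of $c_1$, then $c_0^-\subset c_1^-$, and
\[
\cB\ =\ c_0^-\otimes\cB[c_0,c_1]\otimes c_1^+,\qquad\mbox{where}\quad \cB[c_0,c_1]=c_0^+\cap c_1^- .
\]
The middle factor is finite-dimensional with trivial centre, so it is a full matrix algebra.

The next result is a stable form of the factorization theorem of \cite{FH}. The count of multiplicities in its proof is taken from there.

\begin{prop}\label{cuts}
Let $\cB$ be invertible, with spread $\ell$. After adding a neutral ancilla at $0$, of dimension at most $\dim\cA_{[-2\ell,4\ell]}$, there is a cut in $[-3\ell,5\ell]$.
\end{prop}
\begin{prf}
Let $\cN$ be generated by the $\cB(i)$ with $i\in[0,2\ell]$, and let $\widehat\cN$ be generated by those with $i\in[-\ell,3\ell]$. By (\ref{support}), $\cN$ and the centre of $\widehat\cN$ have disjoint supports. Let $e_a$ be a minimal projection in the $a$th simple summand of $\cN$. Let $Q_b$ be the unit of the $b$th summand of $\widehat\cN$, and let $f_b\leq Q_b$ be a minimal projection. The multiplicities of the inclusion $\cN\subset\widehat\cN$ are
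\[
\tau(e_aQ_b)/\tau(f_b)\ =\ \tau(e_a)\cdot\tau(Q_b)/\tau(f_b).
\]
This is a positive integer matrix of rank one, so its entries are $r_as_b$ for some positive integers $r_a,s_b$. The inclusion therefore factors as $\cN\subset\cF\subset\widehat\cN$, where $\cF$ is a full matrix algebra containing the $a$th summand of $\cN$ with multiplicity $r_a$.

The commutant of $\cN$ in $\cB$ lies in $\cA_{<0}\otimes\cA_{>2\ell}$. It consists of the elements commuting with all the $\cC(i)$ and with the $\cB(i)$ that generate $\cN$. None of these algebras reaches both sides of $[0,2\ell]$, so each imposes a condition on only one tensor factor. The commutant is thus $\cL\otimes\cR$, with $\cL\subset\cA_{<0}$ and $\cR\subset\cA_{>2\ell}$. If $e$ is a minimal projection of $\cN$, then $e\cB e=e(\cL\otimes\cR)$, so $e\cB e$ is generated by the commuting algebras $e\cL$ and $e\cR$.

Write $\cB=\cF\otimes\cE$, so that $e\cB e=e\cF e\otimes\cE$. Add a neutral ancilla $\cT\cong e\cF e$. There is an isomorphism $\theta:e\cB e\to\cT\otimes\cE$ with $\theta(ex)=x$ for $x\in\cE$. Define
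\[
c^-=\theta(e\cL)\qquad\mbox{and}\qquad c^+=\cF\otimes\theta(e\cR).
\]
These commute and generate $\cB\otimes\cT$. If $i>5\ell$, then $\cB(i)\subset\cE\cap\cR$, so $\cB(i)\subset c^+$. Likewise $\cB(i)\subset c^-$ if $i<-3\ell$. Now apply (\ref{support}).
\end{prf}

From now on, we assume that one such ancilla has been added every $10\ell$ sites. Each half of any cut is then an increasing union of full matrix algebras.

\section{The Anomaly\label{S:anomaly}}

Let $\cB$ be invertible and $G$-invariant. We recall the construction of \cite{EN,KS}.

If $c,c'$ are cuts, choose cuts $c_0$ and $c_1$ to the left and right of both, and let $\cM=\cB[c_0,c_1]$. The ratio $d(c,c')=\dim\cB[c_0,c']/\dim\cB[c_0,c]$ does not depend on $c_0$. If it equals $1$, then some unitary of $\cM$ conjugates $c'$ to $c$.

For $g\in G$, the pair $gc$ is a cut in the same interval as $c$. The map $g\mapsto d(c,gc)$ is a homomorphism to $\Q_{>0}$ with finitely many values, so it is trivial. Thus there are unitaries $u_g\in\cM$ such that
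\[
\beta_g=\Ad(u_g)\circ g
\]
preserves $c^-$ and $c^+$. The admissible pairs $(g,u_g)$ form a compact set, so $g\mapsto u_g$ can be chosen Borel. All similar choices below are Borel for the same reason.

Let $w(g,h)=u_g\,g(u_h)\,u_{gh}^*$, so that $\beta_g\beta_h=\Ad w(g,h)\circ\beta_{gh}$. Conjugation by $w$ preserves both tensor factors of $\cM$. Hence $w=w^-w^+$, with unitaries $w^\pm\in c^\pm$ that are unique up to opposite phases. Direct substitution gives $w(g,h)w(gh,k)=\beta_g(w(h,k))w(g,hk)$. Therefore
\begin{equation}\label{anomaly}
w^+(g,h)\,w^+(gh,k)\ =\ \omega(g,h,k)\ \beta_g\!\left(w^+(h,k)\right)w^+(g,hk)
\end{equation}
for a phase $\omega$, and $w^-$ obeys the same equation with $\omega^{-1}$. Reassociating a product of four elements in two ways shows that $\omega$ is a cocycle. Its class $\omega(\cB)\in H^3(G,U(1))$ is the {\bf anomaly} of $\cB$.

\begin{prop}\label{basic}\
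\begin{enumerate}
\item $\omega(\cB)$ is independent of all choices, and is unchanged by adding ancillas. It is trivial if $\cB$ has a $G$-invariant cut.
\item Suppose $\cB$ is generated by commuting images of invariant invertible algebras $\cB_1$ and $\cB_2$, under equivariant embeddings of bounded range. Then $\omega(\cB)=\omega(\cB_1)\,\omega(\cB_2)$.
\end{enumerate}
\end{prop}
\begin{prf}
{\bf Part 1}: Changing the phases of $w^\pm$ multiplies $\omega$ by a coboundary, and every coboundary arises in this way. Any other choice of $u_g$ has the form $v_g^-v_g^+u_g$, with $v_g^\pm\in c^\pm$. This replaces $w^+(g,h)$ by $v_g^+\beta_g(v_h^+)w^+(g,h)(v_{gh}^+)^*$, and leaves $\omega$ unchanged. If we add an ancilla to either half of $c$, we can keep the same $u_g$. If we conjugate $c$ by a unitary $v\in\cB$, we can use $vu_g\,g(v)^*$, which conjugates all of (\ref{anomaly}). Any two cuts are related by these moves, since neutral ancillas can be used to make $d(c,c')=1$. For an invariant cut, take $u_g=1$.

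{\bf Part 2}: The images of cuts of $\cB_1$ and $\cB_2$ generate a cut of $\cB$. Use the products of the corresponding unitaries.
\end{prf}

\section{Invariant Cuts\label{S:invariant}}

Let $S$ be a finite $G$-set on which $K$ acts trivially. A {\bf multiplier} on $S$ is a Borel family of phases $\psi_s(g,h)$ satisfying
\[
\psi_{ks}(g,h)\,\psi_s(gh,k)=\psi_s(h,k)\,\psi_s(g,hk).
\]
A {\bf $\psi$-bundle} is a family of nonzero finite-dimensional Hilbert spaces $Y_s$, together with Borel families of unitaries $y_s(g):Y_s\to Y_{gs}$ such that $y_{hs}(g)y_s(h)=\psi_s(g,h)y_s(gh)$. Multipliers multiply under tensor products, and the conjugate bundle $\overline Y$ has multiplier $\psi^{-1}$.

Every multiplier has a bundle. In each orbit, pick a point $s$ with stabilizer $H$, use the Peter--Weyl theorem to find a finite-dimensional projective representation of $H$ with multiplier $\psi_s$, and induce it to the orbit. There are finitely many possible $H$, each with finite $H^2(H,U(1))$. So the fibres can be chosen with dimension bounded in terms of $G$ alone.

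\begin{thm}\label{invariant}
Let $\cB$ be invertible and $G$-invariant, with spread $\ell$.
\begin{enumerate}
\item The restriction of $\omega(\cB)$ to $K$ is trivial.
\item Suppose $\omega(\cB)=1$, and let $i\in\Z$. After adding one $G$-cell at $i$, there is a $G$-invariant cut within distance $O(\ell)$ of $i$. The dimension of this cell is bounded in terms of $G$, $\ell$, and the dimensions of the cells within distance $O(\ell)$ of $i$.
\end{enumerate}
\end{thm}
\begin{prf}
Choose a cut $c$ near $i$, and unitaries $u_g$ as in \S\ref{S:anomaly}. Let $[p,q]$ be an interval of length $O(\ell)$ containing $i$, the interval of $c$, and the supports of all $u_g$. Put $\cL=\cB_{<p}\subset c^-$ and $\cR=\cB_{>q}\subset c^+$. These algebras are $G$-invariant, and $\beta_g=g$ on them. We first describe the action of $G$ in terms of a bundle.

Take a cut $c_1$ to the right of $q$. Then $c_1^+\subset\cR\subset\cB[c,c_1]\otimes c_1^+$. By {\bf Part 2} of Proposition \ref{tensor}, there are finite-dimensional spaces $V_b,H_b$, indexed by a finite set $S^+$, with
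\[
\cB[c,c_1]=\End\Big(\bigoplus_{b}V_b\otimes H_b\Big),\qquad \cR=\bigoplus_b\End(H_b)\otimes c_1^+ .
\]
Setting $\cR_{bb'}=\Hom(H_{b'},H_b)\otimes c_1^+$, we have
\[
c^+=\bigoplus_{b,b'}\Hom(V_{b'},V_b)\otimes\cR_{bb'} .
\]
The group $G$ permutes the minimal central projections $Q_b$ of $\cR$, so it acts on $S^+$. The connected group $K$ acts trivially on $S^+$.

The commutant of $\cR$ in $c^+$ is $\bigoplus_b\End(V_b)$. It is preserved by $\beta_g$, which is implemented on it by unitaries $v_b(g):V_b\to V_{gb}$. By Schur's lemma, $\beta_g$ acts on all of $c^+$ by
\[
x\otimes y\ \longmapsto\ v_b(g)\,x\,v_{b'}(g)^*\otimes\rho_g(y),
\]
for maps $\rho_g:\cR_{bb'}\to\cR_{gb,gb'}$ that respect products and adjoints. Since $\beta_g\beta_h=\beta_{gh}$ on $\cR$, the unitary $w^+(g,h)$ lies in $\bigoplus_b\End(V_b)$. Thus there are phases $\psi_b(g,h)$ with
\[
v_{hb}(g)\,v_b(h)=\psi_b(g,h)\,w^+(g,h)\,v_b(gh).
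\]
Computing a triple product in two ways, and using (\ref{anomaly}), we get
\begin{equation}\label{descent}
\omega(g,h,k)=\frac{\psi_b(h,k)\,\psi_b(g,hk)}{\psi_{kb}(g,h)\,\psi_b(gh,k)} .
\end{equation}

{\bf Part 1}: Fix $b$. Since $K$ fixes $b$, equation (\ref{descent}) exhibits $\omega$ as a coboundary on $K$.

{\bf Part 2}: Choose the phases of $w^\pm$ so that $\omega\equiv1$. By (\ref{descent}), $\psi$ is a multiplier on $S^+$. The same construction on the left gives a $G$-set $S^-$, projections $P_a\in\cL$, spaces $U_a$ and $\cL_{aa'}$, unitaries $t_a(g):U_a\to U_{ga}$, maps $\lambda_g$, and a multiplier $\phi$ on $S^-$.

Let $M_{ab}=U_a\otimes V_b$. The unitary $u_g$ commutes with $\cL$ and $\cR$, so it lies in $\bigoplus\End(M_{ab})$. Define
\[
m_{ab}(g)=u_g^*\,\big(t_a(g)\otimes v_b(g)\big):\ M_{ab}\to M_{ga,gb}.
\]
Then $m(g)m(h)=\phi\psi\cdot u_g^*\,\beta_g(u_h^*)\,w(g,h)\,u_{gh}\,m(gh)=\phi\psi\cdot m(gh)$. So $M$ is a $\phi\psi$-bundle on $S^-\times S^+$. We now have
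\begin{equation}\label{model}
\cB=\bigoplus_{a,a',b,b'}\cL_{aa'}\otimes\Hom(M_{a'b'},M_{ab})\otimes\cR_{bb'},\qquad g=\lambda_g\otimes\Ad m(g)\otimes\rho_g .
\end{equation}
Our aim is to factor $M$, stably, into a bundle on $S^-$ and a bundle on $S^+$. For $k\in K$, let $\chi_{ab}(k)=\tr m_{ab}(k)$.

\medskip\noindent{\bf Claim 1:} {\sl For Haar-almost every $k\in K$, the matrix $[\chi_{ab}(k)]$ has rank one.}

\smallskip\noindent{\bf Proof:}
If $\theta$ is an automorphism of an algebra, call a linear functional $\sigma$ a {\em $\theta$-trace} if $\sigma(xy)=\sigma(y\,\theta(x))$ for all $x,y$. Tensor products of such functionals are again of this kind. On a full matrix algebra, the $\Ad(z)$-traces are the multiples of $x\mapsto\tr(zx)$.

Let $z_j$ implement $k$ on $\cA_j$, and let $z_I=\bigotimes_{j\in I}z_j$ for finite $I$. If $P\in\cA_I$ is a nonzero projection, then $|\tr(z_IP)|^2$ is a real-analytic function of $k$ which is nonzero at the identity. Since $K$ is connected, it is nonzero almost everywhere. So for almost every $k$, the formula
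\[
\tau_k(x)=\tr(z_Ix)/\tr(z_I),\qquad x\in\cA_I,
\]
defines a $k$-trace on $\cA$, and all $\tau_k(P_a)$ and $\tau_k(Q_b)$ are nonzero. Fix such a $k$.

Every $k$-trace on $\cA$ is a multiple of $\tau_k$. The same is true on $\cB$, because a $k$-trace on $\cB$ can be tensored with $\tau_k|_{\cC}$ to give one on $\cA$. It follows that every $\beta_k$-trace on $\cB$ is a multiple of $\sigma(x)=\tau_k(xu_k)$.

Choose $x_0\in c^-$ and $y_0\in c^+$ with $\sigma(x_0y_0)=1$. Then $\sigma^-(x)=\sigma(xy_0)$ and $\sigma^+(y)=\sigma(x_0y)$ are $\beta_k$-traces on $c^-$ and $c^+$. By uniqueness, $\sigma=\sigma^-\otimes\sigma^+$. On $\End(U_a)$ we have $\sigma^-=\mu_a\tr(t_a(k)\,\cdot\,)$, and on $\End(V_b)$ we have $\sigma^+=\mu'_b\tr(v_b(k)\,\cdot\,)$, for some constants $\mu_a,\mu'_b$. Since $P_a$ and $Q_b$ have disjoint supports,
\[
\tau_k(P_a)\,\tau_k(Q_b)\ =\ \tau_k(P_aQ_b)\ =\ \sigma(P_aQ_bu_k^*)\ =\ \mu_a\,\mu'_b\,\chi_{ab}(k).
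\]
The left side is nonzero, so $\chi_{ab}(k)$ is a nonzero function of $a$ times a nonzero function of $b$. \dotfill$\Box$ [Claim 1]

\medskip\noindent{\bf Claim 2:} {\sl Let $E,E'$ be bundles on the same $G$-set, with the same multiplier. Suppose that, for each $s$, the characters of $K$ on $E_s$ and $E'_s$ agree almost everywhere. Then $E\otimes\C[\Gamma]\cong E'\otimes\C[\Gamma]$ as bundles.}

\smallskip\noindent{\bf Proof:}
By orthogonality of characters, there are unitaries $f_s:E_s\to E'_s$ intertwining the actions of $K$. We extend them by Fell's absorption trick. If $e(g),e'(g)$ are the structure maps of the bundles, define
\[
\xi\otimes\delta_{gK}\ \longmapsto\ e'(g)\,f_{g^{-1}s}\,e(g)^{-1}\xi\otimes\delta_{gK},\qquad \xi\in E_s .
\]
The multipliers of $e$ and $e'$ cancel. So this unitary is independent of the representative of $gK$, and it commutes with $G$. \dotfill$\Box$ [Claim 2]

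\medskip
Choose a $\phi$-bundle $X$ on $S^-$ and a $\psi$-bundle $Y$ on $S^+$. Define
\[
U'_a=\bigoplus_bM_{ab}\otimes\overline Y_b,\qquad V'_b=\bigoplus_a\overline X_a\otimes M_{ab},\qquad T=\bigoplus_{a,b}\overline X_a\otimes M_{ab}\otimes\overline Y_b .
\]
Then $U'$ is a $\phi$-bundle and $V'$ is a $\psi$-bundle. The space $T$ is a linear representation of $G$, which is Borel and hence continuous. Claim 1 says that $\chi_{ab}\chi_{a'b'}=\chi_{ab'}\chi_{a'b}$ almost everywhere. Thus $M_{ab}\otimes T$ and $U'_a\otimes V'_b$ have the same character almost everywhere on $K$, and Claim 2 gives
\begin{equation}\label{factor}
M\otimes T\otimes\C[\Gamma]\ \cong\ U'\otimes V'',\qquad\mbox{where}\quad V''=V'\otimes\C[\Gamma].
\end{equation}

Add the ancilla $\End(T\otimes\C[\Gamma])$ at $i$. This replaces $M$ in (\ref{model}) by the left side of (\ref{factor}). Using the right side instead, we obtain a tensor factorization into
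\[
\bigoplus_{a,a'}\cL_{aa'}\otimes\Hom(U'_{a'},U'_a)\qquad\mbox{and}\qquad\bigoplus_{b,b'}\Hom(V''_{b'},V''_b)\otimes\cR_{bb'} .
\]
By (\ref{model}), both factors are $G$-invariant. The first contains $\cL$ and the second contains $\cR$, so by (\ref{support}) they form a cut in $[p-\ell,q+\ell]$. The dimension bound follows from the definition of $T$ and the bound on the fibres of $X$ and $Y$.
\end{prf}

\begin{cor}\label{cells}
If $\omega(\cB)=1$, then after adding ancillas, $\cB$ is equivariantly isomorphic to a chain, with range $O(\ell)$ in both directions. If $\cA$ is bounded, so are the ancillas and the chain, with bounds depending only on $G$, $\ell$ and the bound for $\cA$.
\end{cor}
\begin{prf}
Use Theorem \ref{invariant} to make invariant cuts $c_n$, for $n\in\Z$, in disjoint intervals at regular spacing $O(\ell)$. The cells of the chain are the algebras $\cB[c_n,c_{n+1}]$.
\end{prf}

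\begin{example}
Claim 1 depends on $\cB$ being a tensor factor of a system with an on-site action. Let $U(1)$ act on a chain of qubits by $\Ad e^{i\theta N}$, where $N=\frac12\sum_j(1-Z_jZ_{j+1})$ counts domain walls. This action has bounded range, but is not on-site. Let $\cL$ consist of the operators on sites $j\leq0$ that commute with $Z_0$, and let $\cR$ consist of those on sites $j\geq1$ that commute with $Z_1$. Then (\ref{model}) holds, but
$[\chi_{ab}]=\left[\begin{smallmatrix}1&e^{i\theta}\\ e^{i\theta}&1\end{smallmatrix}\right]$
has rank two for almost every $\theta$.
\end{example}

\section{Flux and the Component Group\label{S:flux}}

Let $\widetilde K$ be the universal cover of $K$, and let $\Pi$ be the kernel of $\widetilde K\to K$. The action on a $K$-cell $\cD=\End(V)$ lifts uniquely to a homomorphism $\widetilde K\to SU(V)$. The {\bf character} $f_\cD$ of the cell is the trace of this lift, divided by $\dim V$. Characters multiply under tensor products, and a $K$-cell is determined up to isomorphism by its character and its dimension.

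Each character is an analytic class function on $\widetilde K$, with value $1$ and derivative $0$ at the identity. It also has a {\bf degree}: a homomorphism $\delta:\Pi\to U(1)$ with $f(\pi k)=\delta(\pi)f(k)$. Let $\mathfrak F$ be the multiplicative group of ratios of characters. For $K=U(1)$, these are normalized versions of the rational functions of \cite{ZL}. The group $\Gamma$ acts on $\mathfrak F$ by $(\gamma f)(k)=f(g^{-1}kg)$, where $\gamma=gK$.

\begin{prop}\label{hilbert}
Suppose $j:\Gamma\to\mathfrak F$ satisfies $j(\gamma\gamma')=j(\gamma)\cdot\gamma j(\gamma')$. Then there is a $K$-cell whose character $f$ satisfies $j(\gamma)=f/\gamma f$ for all $\gamma$.
\end{prop}
\begin{prf}
Multiplying together all $\Gamma$-translates of all denominators, we can write $j(\gamma)=p_\gamma/q$, where $p_\gamma$ and $q$ are characters of cells and $q$ is $\Gamma$-invariant. The hypothesis becomes
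\begin{equation}\label{cocycle}
q\cdot p_{\gamma\gamma'}=p_\gamma\cdot\gamma p_{\gamma'} .
\end{equation}

{\bf Case 1:} ({\em Every $j(\gamma)$ has trivial degree.}) We imitate the proof of Hilbert's Theorem 90. After multiplying $q$ and all $p_\gamma$ by $\bar q$, each $p_\gamma$ has trivial degree, so it comes from a linear representation of $K$ with determinant one. Taking multiples, we may assume these representations have equal dimension. Their direct sum gives a cell with character $f=|\Gamma|^{-1}\sum_\gamma p_\gamma$. Summing (\ref{cocycle}) over $\gamma'$ yields $qf=p_\gamma\cdot\gamma f$.

{\bf Case 2:} ({\em General degrees.}) Write $\widetilde K=\R^m\times S$, with $S$ compact and simply connected. Let $n$ be divisible by the order of the centre of $S$, and by the dimensions of the cells giving $q$ and the $p_\gamma$. These characters descend to the finite cover $\widetilde K/\Pi^n=A\times S$ of $K$, where $A$ is a torus. Let $R$ be the rational representation ring of $A\times S$, on which $\Gamma$ acts. It is the tensor product of a Laurent polynomial ring and a polynomial ring \cite[Ch.~VI]{BtD}. So it has unique factorization, and its units are scalar multiples of one-dimensional characters of $A$.

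Let $b$ be a greatest common divisor of the $p_\gamma$ in $R$. Taking greatest common divisors over $\gamma'$ in (\ref{cocycle}) shows that $j(\gamma)=b/\gamma b$ up to a unit.

The function $b$ has a degree. Indeed, $b$ is also a greatest common divisor in $R\otimes\C$. Translation by $\pi\in\Pi$ is an automorphism of $R\otimes\C$ which multiplies each $p_\gamma$ by a scalar, so it multiplies $b$ by a unit. It does not change the set of irreducible characters occurring in $b$, so this unit is a scalar.

Since $b$ divides $p_1=q$, we have $b(1)\neq0$. The logarithmic derivative of $b$ at the identity is $i\xi$, where $\xi$ is a rational combination of weights of $A$. Put $\hat b=e^{-i\xi}\,b/b(1)$, a function on $\widetilde K$. Then $j(\gamma)\cdot\gamma\hat b/\hat b$ is a scalar multiple of a one-dimensional character of $\R^m$, with value $1$ and derivative $0$ at the identity. Hence $j(\gamma)=\hat b/\gamma\hat b$.

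Next we find a cell with the same degree as $\hat b$. Let $W$ be an irreducible representation of $\widetilde K$ occurring in $\hat b$. Then $\Pi$ acts on $W$ by the degree of $\hat b$, and $\R^m$ acts by a rational weight $\eta$. The map $A\to K/[K,K]$ is a finite cover, so for some $N\geq1$ there is a one-dimensional representation $L$ of $K$ with weight $-N\eta$. The representation $W\otimes(L\oplus\C^{N-1})$ has determinant one. It defines a $K$-cell whose character $f_0$ has the degree of $\hat b$.

The cocycle $j(\gamma)\cdot\gamma f_0/f_0$ now has trivial degree. By Case 1 it equals $f_1/\gamma f_1$ for some character $f_1$. Take $f=f_0f_1$.
\end{prf}

\begin{thm}\label{inflated}
If $\cB$ is invertible and $G$-invariant, then $\omega(\cB)$ lies in the image of $H^3(\Gamma,U(1))\to H^3(G,U(1))$.
\end{thm}
\begin{prf}
Any $K$-cell $\cD$ is a $K$-invariant tensor factor of a $G$-cell, namely the tensor-induced cell $\bigotimes_{gK\in\Gamma}g\cD$. Apply Theorem \ref{invariant} to the group $K$, and enlarge each ancilla to a $G$-cell in this way. We may thus assume that $\cB$ has $K$-invariant cuts at regular intervals.

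If $c,c'$ are $K$-invariant cuts, choose a $K$-invariant cut $c_0$ to the left of both, and define the {\bf flux}
\[
J(c,c')=f_{\cB[c_0,c']}\big/f_{\cB[c_0,c]}\ \in\ \mathfrak F .
\]
This does not depend on $c_0$, and $J(c,c'')=J(c,c')J(c',c'')$. Since $K$ is normal, $\Gamma$ acts on the $K$-invariant cuts, and $J(\gamma c,\gamma c')=\gamma J(c,c')$. Fix $c$. Then $j(\gamma)=J(c,\gamma c)$ satisfies the hypothesis of Proposition \ref{hilbert}, so $j(\gamma)=f_\cD/\gamma f_\cD$ for some $K$-cell $\cD$.

Add the $G$-cell induced from $\cD$ at a site in the interval of $c$. Put the factor $\cD$ in $c^-$, and the other factors in $c^+$. This multiplies $j(\gamma)$ by $\gamma f_\cD/f_\cD$, so now $J(c,\gamma c)=1$ for all $\gamma$.

Let $c_0,c_1$ be $K$-invariant cuts on either side of $c$, and let $\cM=\cB[c_0,c_1]$. The $K$-cells $\cB[c_0,c]$ and $\cB[c_0,\gamma c]$ have the same character. They have the same dimension by \S\ref{S:anomaly}. The same then holds for their commutants in $\cM$. Hence some $K$-equivariant automorphism $\Ad(u_\gamma)$ of $\cM$ carries $\gamma c$ to $c$.

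If $K$ acts on a unitary $u$ of a $K$-cell by $k(u)=\chi(k)u$, then taking determinants shows that $\chi$ has finite order. Since $K$ is connected, $\chi=1$. Thus $u_\gamma$ is $K$-invariant.

Use $u_g=u_{gK}$ to compute the anomaly. Then $w(g,h)$ is $K$-invariant and depends only on $gK$ and $hK$. Choose $w^\pm$ to depend only on these cosets. As $K$ preserves both halves of $c$, it fixes $w^\pm$ up to phases, and hence exactly. Every term of (\ref{anomaly}) now depends only on the cosets of $g$, $h$ and $k$.
\end{prf}

\section{Classifying Symmetric Automata\label{S:class}}

Let $\alpha:\cA\to\cA'$ be a local isomorphism on $\Z^2$, with range $r$. Write $\cA^{\leq n}$ and $\cA^{>n}$ for the algebras of the rows with index at most $n$ and greater than $n$. If $m\leq n-r$, then {\bf Part 2} of Proposition \ref{tensor} gives
\begin{equation}\label{boundary}
\alpha(\cA^{\leq n})=\cA'^{\,\leq m}\otimes\cB,\qquad \alpha(\cA^{>n})=\cC\otimes\cA'^{\,>n+r},
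\end{equation}
where $\cB$ and $\cC$ are commuting $G$-invariant subalgebras of the strip of rows $m+1,\dots,n+r$. We regard this strip as a chain, and call $\cB$ the {\bf boundary algebra} of $\alpha$ \cite{FH,Haah}.

It is invertible, with spread $2r$. To see this, let $x$ lie in one column of the strip, and write $\alpha^{-1}(x)=\sum y_jz_j$, where $y_j\in\cA^{\leq n}$ and $z_j\in\cA^{>n}$ are supported within distance $r$ of that column. Then take the normalized partial trace of $x=\sum\alpha(y_j)\alpha(z_j)$ over the sites outside the strip. We define $\omega(\alpha)=\omega(\cB)$.

\begin{prop}\label{index}
The class $\omega(\alpha)$ does not depend on $m$ or $n$. It is multiplicative under composition and tensor product, and it is trivial for block maps.
\end{prop}
\begin{prf}
Lowering $m$ tensors $\cB$ with a row of $\cA'$, and raising $n$ tensors it with the image of a row of $\cA$. Applying (\ref{boundary}) twice shows that $\alpha'\alpha$ has boundary algebra $\cB'\otimes\alpha'(\cB)$, where $\cB'$ is a boundary algebra of $\alpha'$. The boundary algebra of $\alpha'\otimes\alpha$ is $\cB'\otimes\cB$. The boundary algebra of a block map is a tensor product of invariant matrix algebras, each lying in one block, so it has an invariant cut. In each case, apply Proposition \ref{basic}.
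\end{prf}

\begin{thm}\label{main}
Let $G$ be a compact Lie group, with component group $\Gamma$.
\begin{enumerate}
\item For a symmetric QCA $\alpha$ on $\Z^2$, the following are equivalent:
\begin{enumerate}
\item $\omega(\alpha)=1$.
\item $\alpha$ is stably a composition of four block maps.
\item $\alpha$ is stably a circuit.
\end{enumerate}
If $\alpha$ acts on a bounded system, then all systems in {\rm(b)} can be chosen bounded.
\item The anomaly is an isomorphism from the group of equivalence classes of symmetric QCA on $\Z^2$ onto the image of $H^3(\Gamma,U(1))\to H^3(G,U(1))$.
\end{enumerate}
\end{thm}
\begin{prf}
{\bf Part 1}, (c)$\Rightarrow$(a): This follows from Proposition \ref{index}.

\medskip\noindent(a)$\Rightarrow$(b): Group sites into squares so that $r=1$. Let $\cB_j,\cC_j$ be the algebras in (\ref{boundary}) for $n=2j$ and $m=2j-1$. Then
\[
\mbox{(rows $2j$, $2j+1$)}=\cB_j\otimes\cC_j,\qquad \alpha\mbox{(rows $2j+1$, $2j+2$)}=\cC_j\otimes\cB_{j+1}.
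\]
We have $\omega(\cB_j)=1$ by hypothesis, and so $\omega(\cC_j)=1$ by Proposition \ref{basic}. Apply Corollary \ref{cells} to each, putting the ancillas for $\cB_j$ in row $2j$ and those for $\cC_j$ in row $2j+1$. The enlarged algebras are the ones that (\ref{boundary}) assigns to $\alpha\otimes\id$. So we may assume that $\cB_j$ and $\cC_j$ are isomorphic to chains, with range bounded independently of $j$.

Let $\cA'$ be the $G$-system having these chains as its rows $2j$ and $2j+1$. Then $\alpha$ factors as $\cA\to\cA'\to\cA$, where the first map preserves each pair of rows $\{2j+1,2j+2\}$, and the second preserves each pair $\{2j,2j+1\}$. Repeat this factorization for each of the two maps, using columns in place of rows, inside each pair of rows. The algebras in (\ref{boundary}) are now invariant full matrix algebras, so no ancillas are needed; this is the argument of \cite{GNVW}. Each map becomes a composition of two block maps. The bound on dimensions comes from Corollary \ref{cells}.

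\medskip\noindent(b)$\Rightarrow$(c): Suppose $\alpha=\varphi_4\varphi_3\varphi_2\varphi_1$, where $\varphi_i:\cA^{(i-1)}\to\cA^{(i)}$ are block maps and $\cA^{(4)}=\cA^{(0)}$. On $\cA^{(0)}\otimes\cdots\otimes\cA^{(3)}$, let $s$ act as $\varphi_i$ on each $\cA^{(i-1)}$. For $i=1,2,3$, let $t_i$ exchange $\cA^{(i-1)}$ and $\cA^{(i)}$ by means of $\varphi_i$ and $\varphi_i^{-1}$. Each $t_i$ is a circuit, and $s\,t_3t_2t_1=\alpha\otimes\id$. It suffices to show that $s$ is stably a circuit.

The map $s$ is a tensor product of gates of bounded diameter, and each cell is an output of one gate and an input of one gate. Tile the plane with large bricks in a brick-wall pattern, whose adjacency graph is the triangular lattice. Assign each gate to a brick that it meets. Regard each cell as an arrow, from the brick of the gate producing it to the brick of the gate consuming it. These two bricks are equal or adjacent. Let $\cE_{vw}$ be the tensor product of the arrows from $v$ to $w$, and put
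\[
F(v,w)=[\cE_{vw}]-[\cE_{wv}],
\]
in the Grothendieck group of $G$-cells under tensor product. Since $s$ maps the arrows entering $v$ isomorphically onto those leaving $v$, the flow $F$ has zero divergence. Hence there is a function $\mu$ on triangles such that $F(v,w)$ is the value of $\mu$ to the left of the edge $(v,w)$, minus its value to the right.

For each triangle, write $\mu=[\cD]-[\cD']$. Add three copies of $\cD$ as clockwise arrows around it, and three copies of $\cD'$ as counterclockwise arrows. Extend $s$ so that it permutes them cyclically. Now $F=0$, so each edge has a cell $\cT$ with $\cE_{vw}\otimes\cT\cong\cE_{wv}\otimes\cT$. Add a copy of $\cT$ in each direction, and let $s$ exchange them. These extensions tensor $s$ with a circuit, and afterwards $\cE_{vw}\cong\cE_{wv}$ for every edge.

Let $t$ exchange $\cE_{vw}$ and $\cE_{wv}$ across every edge, by these isomorphisms. Then $ts$ maps the tensor product of the arrows entering each brick onto itself. Both $t$ and $ts$ are products of commuting gates with bounded diameter and bounded overlap, so both are circuits. Hence so is $s$.

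\medskip\noindent{\bf Part 2}: By {\bf Part 1} and Proposition \ref{index}, two automata are equivalent exactly when their anomalies agree. By Theorem \ref{inflated}, every anomaly lies in the stated image. To realize every class in that image, we use the entangler of \cite{CGLW}.

Let $\nu$ be a homogeneous $3$-cocycle of $\Gamma$. Put $\C[\Gamma]$ at each site, with basis labelled by $\sigma_x\in\Gamma$, and let $G$ act by left translation. Triangulate $\Z^2$ with parallel diagonals, order its sites lexicographically, and let
\[
\alpha=\Ad\prod_{x<y<z}\nu(1,\sigma_x,\sigma_y,\sigma_z)^{\pm1},
\]
where the product runs over triangles and the sign is the orientation. Put $E_\gamma(x,y)=\nu(1,\gamma,\sigma_x,\sigma_y)$. By the cocycle identity, the action of $\gamma$ multiplies the phase of a triangle by $[E_\gamma(x,y)E_\gamma(y,z)/E_\gamma(x,z)]^{\mp1}$. These factors cancel between adjacent triangles, so $\alpha$ is symmetric.

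The boundary algebra for $n=0$ and $m=-1$ is the image of row $0$ under the gates between rows $0$ and $1$. Transported back to row $0$, the action of $\gamma$ is translation followed by $\Ad\prod_iE_\gamma(i,i+1)^{\epsilon}$, for a fixed sign $\epsilon$. Cut between sites $-1$ and $0$, and take $u_\gamma=E_\gamma(-1,0)^{-\epsilon}$. By the cocycle identity, the phases on the right half-line telescope, leaving $w^+(\gamma,\gamma')=\nu(1,\gamma,\gamma\gamma',\sigma_0)^{-\epsilon}$. Then (\ref{anomaly}) gives
\[
\omega(\gamma,\gamma',\gamma'')=\nu(1,\gamma,\gamma\gamma',\gamma\gamma'\gamma'')^{-\epsilon}.
\]
As $\nu$ varies, this yields every class in the image.
\end{prf}

A gate $\Ad(u)$ of a circuit satisfies $g(u)=\chi(g)u$ for some $\chi:G\to U(1)$, which is trivial on $K$ by the determinant argument. One may insist in (c) that $\chi=1$ for every gate. To arrange this, label the gates $u_x$ of one layer by distinct sites in their blocks, with $u_x=1$ at the other sites, and add $\C[\Gamma]$ at every site. Along each row, choose homomorphisms $\eta_x:\Gamma\to U(1)$ with $\eta_{x+1}=\chi_x\eta_x$, and diagonal unitaries $z_x$ on the ancillas with $g(z_x)=\eta_x(g)z_x$. The gates $u_xz_xz_{x+1}^*$ are invariant, and their product implements the same layer.

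The ancillas in (c) may grow with the distance from the origin, which is how shifts become circuits. With periodic ancillas, shifts must be kept.

\begin{cor}
Let $G$ be connected. Then every symmetric QCA $\alpha$ on $\Z^2$ is stably a composition of four block maps, and is stably a circuit. If $\alpha$ commutes with translations, then after adding periodic ancillas, it is a periodic circuit followed by shifts of ancilla cells along lines.
\end{cor}
\begin{prf}
Here $\Gamma$ is trivial, so Theorem \ref{main} gives the first statement. If $\alpha$ commutes with translations, then every choice in the proof of (a)$\Rightarrow$(b) can be repeated with a large period. The flow $F$ in the proof of (b)$\Rightarrow$(c) then lives on a triangulated torus. It is the sum of a boundary and of constant flows along two straight loops generating the homology of the torus. Cancel these two flows by ancilla cells that are shifted along the corresponding lines of bricks. The rest of that proof then goes through with periodic $\mu$.
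\end{prf}

\begin{example}
(a) For $G=U(1)$, $SU(2)$ or $SO(3)$, we have $H^3(G,U(1))\cong\Z$, but there is only one class of symmetric QCA.

(b) If $G\to\Gamma$ splits, then the classes form $H^3(\Gamma,U(1))$. For $G=U(1)\times\Z/2$ there are thus exactly two, although $H^3(G,U(1))\cong\Z\oplus\Z/2\oplus\Z/2$. The mixed class has finite order and is trivial on $U(1)$, yet no QCA realizes it.

(c) Let $G$ be the normalizer of a maximal torus in $SU(2)$, so that $\Gamma=\Z/2$. The space $BG$ fibres over $BSU(2)$ with fibre $\R P^2$, so $H^4(BG;\Z)\cong\Z$ has no torsion. There is therefore only one class. In particular, the nontrivial $\Z/2$-symmetric automaton becomes a circuit once ancillas carrying representations of $G$ are allowed.
\end{example}

\section{Conclusion}

Two facts drive the classification. In \S\ref{S:invariant}, the factorization of the twisted trace $\tau_k$ forces a matrix of characters to have rank one, and this lets finite-dimensional ancillas replace the regular representation. In \S\ref{S:flux}, the flux between a cut and its translates under $\Gamma$ can always be cancelled, so the anomaly comes from $\Gamma$. Together they show that, in the plane, a continuous conservation law obeyed by a QCA can stably be obeyed gate by gate.

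Several questions remain. When can the ancillas be removed, or restricted to copies of the original cells? Does the classification change if automata are allowed rapidly decaying tails? Finally, our cuts rely on the boundary being one-dimensional. Is there a three-dimensional charge-conserving QCA which is stably a circuit, but not a charge-conserving one?

\end{document}
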